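\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\im}{\mathrm{im}\,}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\uu}{\mathfrak u}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\begin{document}

\title[Quantum groups for ASI bialgebras]{Integral quantization, small quantum groups and Birkhoff factorizations for antisymmetric infinitesimal bialgebras}
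\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Antisymmetric infinitesimal (ASI) bialgebras are the associative counterparts of Lie bialgebras, whose quantization by Etingof and Kazhdan uses a Drinfeld associator and characteristic zero. We prove that every ASI bialgebra can be quantized over the integers and over every field of characteristic different from two. The quantum group is given functorially by one family of quadratic relations, and the Yangian of $\mathfrak{gl}_n$ is a special case. In odd characteristic $p$, an ASI bialgebra of dimension $n$ further gives a Hopf algebra of dimension $p^n$ that deforms the restricted enveloping algebra and is compatible with duality. In finite rank, subalgebras that are also coideals are quantized by coideal subalgebras. As an application, a Rota-Baxter ASI bialgebra with operators $P$ and $-P-\lambda\,\id$ is quantized by a Birkhoff factorization of a quantum group.
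\end{abstract}

\subjclass[2020]{17B37, 16T10, 16T25, 17B38, 17B62, 17B50}
\keywords{Antisymmetric infinitesimal bialgebra; quantization; associative Yang-Baxter equation; double Lie algebra; coideal subalgebra; Rota-Baxter algebra}

\maketitle
\tableofcontents

\section{Introduction}

This paper quantizes antisymmetric infinitesimal bialgebras by explicit formulas without denominators, together with their restricted enveloping algebras, coisotropic subalgebras and Rota-Baxter operators.

\subsection{Lie bialgebras and their quantization}

Lie bialgebras are the first order terms of quantum groups. The theorem of Etingof and Kazhdan~\cite{EK1} provides the converse: in characteristic zero, each Lie bialgebra is the first order term of a quantum group. Their construction, like the later one in~\cite{Se}, passes through a Drinfeld associator. It produces infinite series with denominators, and so it applies neither over $\mathbb Z$ nor in positive characteristic.

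The theorem also leaves aside most substructures. Lie sub-bialgebras and the corresponding homogeneous spaces were quantized in~\cite{EK2}. The same question for coisotropic subalgebras, which should correspond to coideal subalgebras, is the existence problem of Ciccoli and Gavarini~\cite[\S 3.5]{CG}.

On the associative side there are the antisymmetric infinitesimal (ASI) bialgebras~\cite{Ag,Bai,Zh}. They have doubles, a Yang-Baxter equation and $\mathcal O$-operators, all of which Bai, Guo and Ma~\cite{BGM} extended to Rota-Baxter algebras. An ASI bialgebra $(A,\cdot,\Delta)$ gives a Lie bialgebra $\g$ on the same space by antisymmetrizing both operations. It is then natural to ask what the associative structure contributes to the quantization of $\g$, and what becomes of a Rota-Baxter operator in the quantum group.

\subsection{Quantum groups of ASI bialgebras}

We show that the associative structure makes the associator unnecessary. Write $\Delta(a)=a'\ot a''$. Let $H(A)$ be the $K[h]$-algebra generated by symbols $x(a)$, linear in $a\in A$, subject to
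\begin{equation}\label{eq:rel}
x(a)x(b)-x(b)x(a)=x(ab-ba)+h\big(x(ab')x(b'')-x(b')x(b''a)\big),
\end{equation}
and set
\begin{equation}\label{eq:cop}
\Delta_h x(a)=x(a)\ot 1+1\ot x(a)+h\,x(a')\ot x(a''),\qquad \vep(x(a))=0.
\end{equation}

\begin{thm}\label{thm:main}
Let $K$ be an integral domain of characteristic different from two, and let $A$ be an ASI bialgebra that is free over $K$.
\begin{enumerate}
\item $H(A)$ is a bialgebra, and its $h$-adic completion $U_h(A)$ is a Hopf algebra that quantizes $\g$. The rank of $A$ may be infinite.
\item If $K$ is a principal ideal domain and $A$ has finite rank, then $H(A)$ is a noetherian domain with a Poincar\'e-Birkhoff-Witt (PBW) basis over $K[h]$.
\item If $K$ is a field of characteristic $p>2$ and $\dim A=n$, then $H(A)$ has a quotient Hopf algebra $\uu(A)$, free of rank $p^n$ over $K[h]$, whose fiber at $h=0$ is the restricted enveloping algebra of $\g$. Over $K(h)$, the Hopf algebras $\uu(A)$ and $\uu(A^*)$ are dual.
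\item If $A$ has finite rank and $W\subseteq A$ is a subalgebra and a coideal, with $W$ and $A/W$ free, then $U_h(A)$ has a coideal subalgebra that is a flat deformation of $U(W)$.
\end{enumerate}
\end{thm}

Part (d) is what a Rota-Baxter operator requires. For a Rota-Baxter ASI bialgebra with $Q=-P-\lambda\,\id$, the graph of $P$ is a subalgebra and a coideal of a larger ASI bialgebra, but in general it is not a sub-bialgebra. Its quantization is one factor in a Birkhoff factorization (Theorem~\ref{thm:rb}). This choice of $Q$ covers the Rota-Baxter ASI bialgebras attached in~\cite{BGM} to arbitrary $\mathcal O$-operators and Rota-Baxter dendriform algebras. For other $Q$ we quantize only the underlying ASI bialgebra. We also do not compare $U_h(A)$ with the Etingof-Kazhdan quantization in characteristic zero.

The closest earlier results concern $R$-matrices. Mudrov~\cite{Mu} showed that $1+hr$ solves the quantum Yang-Baxter equation when $r$ is the canonical element of an associative Manin triple. Ogievetsky and Popov~\cite{OP} derived quantum Yang-Baxter equations from associative ones together with a quadratic condition on $r$. Eq.~\eqref{eq:rel} can be viewed as an intrinsic form of the RTT relation~\cite{FRT} for Mudrov's solution. Balinsky and Burman~\cite{BB} studied quadratic Poisson brackets compatible with an associative product and proposed quantizing them by quadratic algebras. Compatible linear and quadratic double brackets appear in~\cite{ORS}. Safonkin~\cite{Sa} quantized double Poisson brackets on free algebras in characteristic zero by means of Kontsevich's formula. The deformations of ASI bialgebras in~\cite{CB} go in another direction, since they are again ASI bialgebras.

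\subsection{Outline of the paper}

The constructions depend on each other as follows.
$$
\xymatrix@C=1.1cm{
\txt{ASI\\ bialgebras}\ar@2{->}[r]^-{\S\ref{ss:dlie}} &
\txt{double Lie\\ algebras}\ar@2{->}[r]^-{\S\ref{ss:que}}\ar@2{->}[d]_-{\S\ref{ss:mom}} &
\txt{quantum\\ groups}\ar@2{->}[d]^-{\S\ref{ss:small}}\\
&\txt{quantum\\ moment maps}\ar@2{->}[r]^-{\S\ref{ss:small}}\ar@2{->}[d]_-{\S\ref{ss:van},\ \S\ref{ss:coid}} &
\txt{small quantum\\ groups}\\
\txt{Rota-Baxter\\ ASI bialgebras}\ar@2{->}[r]^-{\S\ref{ss:rb}} &
\txt{coideal\\ subalgebras}\ar@2{->}[r]^-{\S\ref{ss:rb}} &
\txt{Birkhoff\\ factorizations}}
$$

In Section~\ref{sec:dlie}, we show that the two sides of the antisymmetry axiom define a double Lie bracket of square zero (Proposition~\ref{pro:phi}). We then prove a PBW theorem for such brackets (Theorem~\ref{thm:pbw}). This gives parts (a) and (b) in Section~\ref{sec:quant} (Theorem~\ref{thm:quant}).

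In Section~\ref{sec:small}, we attach to a solution of the associative Yang-Baxter equation a quantum moment map, whose components satisfy linear commutation relations. It provides the central elements needed for part (c) (Theorem~\ref{thm:small}).

In Section~\ref{sec:coid}, the moment map and a polarization show that all obstructions to part (d) vanish (Theorem~\ref{thm:van}). Part (d) follows (Theorem~\ref{thm:coid}), and is applied to Rota-Baxter operators.

\smallskip
\noindent{\bf Notations: } $K$ is an integral domain and $k$ is a field, both of characteristic different from two. ASI bialgebras and double Lie algebras are free modules over their base ring. The algebra of an ASI bialgebra need not have a unit, and $A^+$ denotes an algebra $A$ with a unit adjoined. The flip is $\sigma$. Iterated coproducts are written $a'\ot a''\ot a'''$. Tensor products of $h$-adically complete modules are completed.

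\section{Double Lie algebras and their quadratic algebras}\label{sec:dlie}

In this section, we first pass from ASI bialgebras to double Lie algebras. We then study the quadratic algebra of a double Lie algebra whose bracket has square zero.

\subsection{The double Lie algebra of an ASI bialgebra}\label{ss:dlie}

\begin{defi}\cite{Ag,Bai}
An {\bf ASI bialgebra} is a module $A$ with an associative product and a coassociative coproduct $\Delta$ such that, for $a,b\in A$,
\begin{gather}
\Delta(ab)=a'b\ot a''+b'\ot ab'',\label{eq:der}\\
ab'\ot b''-b'\ot b''a=a''b\ot a'-a''\ot ba'.\label{eq:bal}
\end{gather}
We denote the common value in Eq.~\eqref{eq:bal} by $\Phi(a\ot b)$, and put $\kappa(a):=a'a''$.
\end{defi}

The product and the coproduct can be rescaled independently. The axioms are self-dual, so $A^*$ is an ASI bialgebra when $A$ has finite rank.

\begin{defi}\cite{Sc,VdB}
A {\bf double Lie algebra} is a module $V$ with an operator $r\in\End(V\ot V)$ such that $\sigma r\sigma=-r$ and
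\begin{equation}\label{eq:ay1}
r_{12}r_{23}=r_{23}r_{13}+r_{13}r_{12}.
\end{equation}
\end{defi}

Eq.~\eqref{eq:ay1} is invariant under cyclic permutations of the three factors. Exchanging the outer factors turns it into the associative Yang-Baxter equation (AYBE) in the form used in~\cite{BGM}:
\begin{equation}\label{eq:ay2}
r_{23}r_{12}=r_{12}r_{13}+r_{13}r_{23}.
\end{equation}

\begin{pro}\label{pro:phi}
Let $A$ be an ASI bialgebra. Then $(A,\Phi)$ is a double Lie algebra and $\Phi^2=0$. If $A$ has finite rank, then $\kappa=0$.
\end{pro}

\begin{proof}
Eq.~\eqref{eq:bal} says that $\sigma\Phi\sigma=-\Phi$. Set
$$\Theta:=ac'\ot bc''\ot c'''-c'\ot bc''a\ot c'''-ac'\ot c''\ot c'''b+c'\ot c''a\ot c'''b.$$
By Eq.~\eqref{eq:der} and the left hand form of $\Phi$, we have
\begin{align*}
\Phi_{12}\Phi_{23}(a\ot b\ot c)&=\Theta+(ab'c'\ot b''-b'c'\ot b''a)\ot c'',\\
\Phi_{23}\Phi_{13}(a\ot b\ot c)&=\Theta-c'\ot(ba'\ot c''a''-a'\ot c''a''b).
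\end{align*}
Writing $\Phi(a\ot b)=u\ot v$, we also have
$$\Phi_{13}\Phi_{12}(a\ot b\ot c)=uc'\ot v\ot c''-c'\ot v\ot c''u.$$
Substitute the left side of Eq.~\eqref{eq:bal} in the first term and the right side in the second. This gives Eq.~\eqref{eq:ay1}.

Multiplying the two factors in Eq.~\eqref{eq:bal} shows that $\kappa(b)$ is central. Comparing the two forms of $\Phi(b'\ot b'')$ gives $\kappa(b')\ot b''=\kappa(b'')\ot b'$. Now compute $\Phi(ab'\ot b'')$ by the left hand form and $\Phi(b'\ot b''a)$ by the right hand form. The terms $b''\ot b'''ab'$ cancel, leaving
$$\Phi^2(a\ot b)=a\kappa(b')\ot b''-\kappa(b'')a\ot b'=0.$$

Finally let $\{a_i\}$ be a finite basis with dual basis $\{a^i\}$. By Eq.~\eqref{eq:der},
$$\sum_i(a^i\ot\id)\Delta(a_ia)=\sum_i\la a^i,a_i'a\ra a_i''+\kappa(a).$$
The two sums agree by the cyclicity of the trace. Hence $\kappa(a)=0$.
\end{proof}

\subsection{A PBW theorem}

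For a double Lie algebra $(V,r)$ with $r^2=0$, define its {\bf quadratic algebra} and its {\bf symmetry} by
$$\cQ(V,r):=T(V)/\big(\im(1-\sigma-r)\big),\qquad t:=\sigma(1+r).$$
The first assertion below is the computation of~\cite{OP}.

\begin{lem}\label{lem:sym}
The operators $t_i:=t_{i,i+1}$ define an action of the symmetric group $\mathfrak S_n$ on $V^{\ot n}$. The module of quadratic relations of $\cQ(V,r)$ is $\im(1-t)$, and $\cQ(V,r)^{\rm op}=\cQ(V,-r)$.
\end{lem}

\begin{proof}
We have $t^2=(1-r)(1+r)=1$. The braid relation is $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$ for $R=1+r$. By Eqs.~\eqref{eq:ay1} and~\eqref{eq:ay2}, the quadratic terms on both sides equal $r_{12}r_{23}+r_{23}r_{12}$. Multiplying Eq.~\eqref{eq:ay2} on the left and Eq.~\eqref{eq:ay1} on the right by $r_{12}$ shows that both cubic terms equal $r_{12}r_{23}r_{12}$. The other assertions follow from the identities $1-t=(1-\sigma-r)(1+r)$ and $-\sigma(1-\sigma-r)=1-\sigma(1-r)$.
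\end{proof}

An operator on a graded module is said to {\bf lower degrees} if it sends each homogeneous element to a sum of elements of strictly smaller degree.

\begin{thm}\label{thm:pbw}
Let $\Lambda$ be a $\mathbb Z$-graded commutative ring without $2$-torsion. Let $(V,r)$ be a double Lie algebra over $\Lambda$ with $r^2=0$, and suppose that $V$ is graded with a totally ordered homogeneous basis. Assume that the degrees in $\Lambda$ and $V$ are bounded below and that $r$ lowers degrees.
\begin{enumerate}
\item Every homogeneous symmetric tensor in $V^{\ot n}$ is the top component of a tensor fixed by all $t_i$.
\item The ordered monomials form a basis of $\cQ(V,r)$, and the associated graded algebra for the degree filtration is $\Sym(V)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The action in Lemma~\ref{lem:sym} preserves the degree filtration and induces the usual action on the graded pieces. These pieces are direct sums of modules induced from trivial modules $\Lambda_j$ of Young subgroups. A Young subgroup is generated by involutions, so it has no nonzero homomorphism to $\Lambda_j$. By Shapiro's lemma, $H^1(\mathfrak S_n,-)$ vanishes on each graded piece, and hence on each step of the filtration. Therefore invariants lift.

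(b) Let $N:=\sum_i\im(1-t_i)$ and $N_0:=\sum_i\im(1-\sigma_i)$ in $V^{\ot n}$. It suffices to show that the top component of every element of $N$ lies in $N_0$.

We claim that every homogeneous syzygy $\sum_i(1-\sigma_i)u_i=0$ is the top component of a syzygy $\sum_i(1-t_i)\tilde u_i=0$. The former syzygies are the $1$-cycles of the graph whose vertices are the words $w$ in the basis, with an edge from $w$ to $\sigma_iw$ for each $i$. The stabilizer of an ordered word is generated by the $\sigma_i$ that fix it. Thus the cycles are generated by two kinds of closed paths. The first kind traces a Coxeter relation $\sigma_{i_m}\cdots\sigma_{i_1}=1$ from a word $w$. It lifts to
$$\sum_{l}(1-t_{i_l})\,t_{i_{l-1}}\cdots t_{i_1}w=0.$$
The second kind is a single edge with $\sigma_iw=w$. It lifts by (a) with $n=2$. This proves the claim.

Now write $0\ne f\in N$ as $\sum_i(1-t_i)u_i$, with the largest degree $d$ occurring in the $u_i$ as small as possible. The degree $d$ components of the $u_i$ do not form a syzygy, for otherwise subtracting a lift would decrease $d$. So the top component of $f$ is their image under $\sum_i(1-\sigma_i)$, which lies in $N_0$.
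\end{proof}

\subsection{Finite dimensional double Lie algebras}\label{ss:fd}

Let $(V,r)$ be a finite dimensional double Lie algebra over $k$. Write $r=\sum_ip_i\ot q_i$ with $p_i,q_i\in\End(V)$ and with the least number of terms. The {\bf carrier} of $r$ is the span $F$ of the $p_i$, which is also the span of the $q_i$. By Eq.~\eqref{eq:ay2}, the first factor of $r_{12}r_{13}$ lies in $F$, so $F$ is a subalgebra.

The tensor $r\in F\ot F$ is nondegenerate. Define an antisymmetric form $\omega$ on $F$ by $\sum_i\omega(p_i,c)q_i=c$. The inverse of a nondegenerate antisymmetric solution of the AYBE is a {\bf Connes cocycle}~\cite[Proposition~2.1]{Ag}, that is,
\begin{equation}\label{eq:connes}
\omega(ab,c)=\omega(a,bc)+\omega(b,ca).
\end{equation}

\begin{lem}\label{lem:wt}
We have $r^2=0$, and $V$ has a $\mathbb Z$-grading for which $r$ lowers degrees.
\end{lem}

\begin{proof}
Multiplying the second and third factors in Eq.~\eqref{eq:ay2} gives
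$$\sum_{i,j} p_j\ot p_iq_jq_i=r^2+\sum_{i,j} p_i\ot p_jq_iq_j.$$
The two sums agree, so $r^2=0$.

We prove by induction on $\dim F$ that the grading exists and can be chosen compatible with any given decomposition of $V$ into $F$-submodules. The case $F=0$ is clear, so let $F\neq0$. Choose a composition series of each summand and split it linearly. Let $w_1$ be a grading that is constant on each piece and increases along each series.

The action on the composition factors is a homomorphism $f\mapsto\bar f$ with kernel the radical of $F$, and $f-\bar f$ lowers $w_1$. A unit of $F$ would lie in the kernel of $\omega$ by Eq.~\eqref{eq:connes}. So $F$ is not semisimple, and $\bar r$ is a double Lie bracket with a smaller carrier. By induction, $\bar r$ lowers a grading $w_2$ compatible with the pieces. Then $r$ lowers $mw_1+w_2$ for large $m$.
\end{proof}

This lemma is related to the nonexistence of simple finite dimensional double Lie algebras~\cite{GK}.

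\section{Quantization of ASI bialgebras and its duality}\label{sec:quant}

In this section, we prove parts (a) and (b) of Theorem~\ref{thm:main}. We then pair the quantum groups of $A$ and $A^*$, and give examples.

\subsection{The quantized enveloping algebra}\label{ss:que}

\begin{lem}\label{lem:bi}
Let $V$ be an ASI bialgebra whose coproduct has a counit $\vep$. Extend $\Delta$ and $\vep$ multiplicatively to $T(V)$. Then the image of $\psi:=1-\sigma-\Phi$ is a coideal. Hence $\cQ(V,\Phi)$ is a bialgebra.
\end{lem}

\begin{proof}
Eq.~\eqref{eq:der} gives $\vep(ab)=0$, so $\vep\psi=0$. Write $\boxtimes$ for the tensor sign between the two copies of $T(V)$. We claim that
\begin{equation}\label{eq:psi}
\Delta\psi(a\ot b)=\psi(a'\ot b')\boxtimes(a''\ot b'')+(b'\ot a')\boxtimes\psi(a''\ot b'').
\end{equation}
This is clear with $1-\sigma$ in place of $\psi$. For $\Phi$, denote the iterated coproducts of $b$ by $b_1\ot b_2\ot\cdots$. By Eq.~\eqref{eq:der},
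\begin{align*}
\Delta\Phi(a\ot b)={}&(a'b_1\ot b_2)\boxtimes(a''\ot b_3)+(b_1\ot b_3)\boxtimes(ab_2\ot b_4)\\
&-(b_1\ot b_3a)\boxtimes(b_2\ot b_4)-(b_1\ot a')\boxtimes(b_2\ot b_3a'').
\end{align*}
Subtracting the right side of Eq.~\eqref{eq:psi}, with $\Phi$ in place of $\psi$, leaves
\begin{align*}
&(b_1\ot b_3)\boxtimes(ab_2\ot b_4)-(b_1\ot b_3a)\boxtimes(b_2\ot b_4)\\
&\quad+(b_1\ot b_2a')\boxtimes(a''\ot b_3)-(b_1\ot a')\boxtimes(a''b_2\ot b_3).
\end{align*}
As an element of $V^{\ot4}$, this is $b_1\ot\big(\sigma\Phi(a\ot b_2)+\Phi(b_2\ot a)\big)\ot b_3=0$.
\end{proof}

A counit can always be adjoined. For an ASI bialgebra $A$, let $\widehat A$ be obtained by adding a basis element $e$ with
$$e\widehat A=\widehat Ae=0,\qquad \widehat\Delta(e)=e\ot e,\qquad \widehat\Delta(a)=\Delta(a)+a\ot e+e\ot a.$$
Both sides of Eq.~\eqref{eq:der} gain $ab\ot e+e\ot ab$, and both sides of Eq.~\eqref{eq:bal} gain $ab\ot e-e\ot ba$. So $\widehat A$ is an ASI bialgebra with a counit. Its bracket $\widehat\Phi$ vanishes when one argument is $e$, and
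\begin{equation}\label{eq:hat}
\widehat\Phi(a\ot b)=ab\ot e-e\ot ba+\Phi(a\ot b),\qquad a,b\in A.
\end{equation}
Thus $e$ is central and group-like in $\cQ(\widehat A,\widehat\Phi)$, and
$$\mathcal B(A,\cdot,\Delta):=\cQ(\widehat A,\widehat\Phi)/(e-1)$$
is a bialgebra. By Eqs.~\eqref{eq:rel} and~\eqref{eq:cop}, we have $H(A)=\mathcal B(A[h],\cdot,h\Delta)$. We write $\widehat\Phi_h$ for the corresponding bracket, that is, Eq.~\eqref{eq:hat} with $h\Phi$ in place of $\Phi$.

\begin{thm}\label{thm:quant}
Let $A$ be an ASI bialgebra over $K$.
\begin{enumerate}
\item The completion $U_h(A)$ of the bialgebra $H(A)$ is a Hopf algebra, functorial in $A$. The ordered monomials in any ordered basis of $A$ form a topological basis over $K[[h]]$. Moreover, $U_h(A)/hU_h(A)=U(\g)$, and $h^{-1}(\Delta_h-\Delta_h^{\rm op})$ induces the cobracket $\Delta-\sigma\Delta$ on $\g$.
\item Let $K$ be a principal ideal domain and let $A$ have finite rank. Then $A$ has a basis $a_1,\dots,a_n$ whose ordered monomials form a $K[h]$-basis of $H(A)$. Suitable positive degrees of the $x(a_i)$ define a filtration with associated graded algebra $K[h][a_1,\dots,a_n]$. Hence $H(A)$ and its specializations at all $h\in K$ are noetherian domains.
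\end{enumerate}
\end{thm}

\begin{proof}
(a) Work over $\Lambda=K[h]/(h^m)$, and give $h$, $e$ and the elements of $A$ the degrees $-1$, $0$ and $1$. Then $\widehat\Phi_h$ lowers degrees. By Proposition~\ref{pro:phi} and Theorem~\ref{thm:pbw}, the ordered monomials form a basis of $H(A)/h^mH(A)$ for every $m$. The classical limit is read off from Eqs.~\eqref{eq:rel} and~\eqref{eq:cop}, and so is the functoriality. The identity map is convolution invertible modulo $h$. Hence it is convolution invertible, which gives the antipode.

(b) Apply Lemma~\ref{lem:wt} to $\Phi$ over the fraction field of $K$. The resulting filtration cuts out a filtration of $A$ with free quotients. Choose a basis adapted to it and grade $A$ accordingly. Then $\Phi$ lowers degrees, and it still does after a constant is added to all degrees. Take the constant so large that all degrees are positive and less than twice the smallest one. With $h$ and $e$ in degree $0$, the bracket $\widehat\Phi_h$ lowers degrees. Now Theorem~\ref{thm:pbw} applies with $\Lambda=K[h]$.
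\end{proof}

\subsection{Duality}

Let $A$ have finite rank, so that $\kappa=0$. By Eq.~\eqref{eq:rel}, there is an algebra homomorphism
$$\ev:H(A)\to A^+[h],\qquad x(a)\mapsto a.$$
Let $O(A)$ be the bialgebra $\mathcal B$ of $A^*[h]$, now with the product multiplied by $h$ and the coproduct unchanged. Denote its generators by $y(f)$, $f\in A^*$. Modulo $h$, it is the bialgebra $\Sym(A^*)$ of functions on the monoid $1+A$. After inverting $h$, the substitution $y(f)=h\,x(f)$ identifies $O(A)$ with $H(A^*)$.

\begin{pro}\label{pro:pair}
There is a unique bialgebra pairing $H(A)\times O(A)\to K[h]$ such that $\la x(a),y(f)\ra=\la f,a\ra$.
\end{pro}

\begin{proof}
Uniqueness is clear. As a coalgebra, $\widehat{A^*}$ is dual to $A^+$. So $f\mapsto f\circ\ev$ extends to a bialgebra pairing of $H(A)$ with $T(\widehat{A^*})[h]$. By Eq.~\eqref{eq:psi}, it suffices to check that the relations pair to zero with each $x(a)$. This is clear for $e-1$ and $e\ot f-f\ot e$. For $f,g\in A^*$ we have $\la x(a),f\ot g\ra=h\la fg,a\ra$, and therefore
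\[\la x(a),\psi(f\ot g)\ra=-h^2\la f\kappa(g)-\kappa(g)f,a\ra=0.\qedhere\]
\end{proof}

Modulo $h$, this is the usual pairing of $U(\g)$ with the functions on $1+A$. For dual bases $\{a_i\}$ and $\{a^i\}$, we also introduce the {\bf $L$-operator}
\begin{equation}\label{eq:L}
L:=1+h\sum_ia^i\ot x(a_i)\in(A^*)^+\ot H(A).
\end{equation}
Eq.~\eqref{eq:cop} says that $(\id\ot\Delta_h)L=L_{12}L_{13}$.

\subsection{Some examples}

\begin{ex}
Let $A=M_n(K[z])$, with the divided difference
$$\Delta(e_{ij}z^m)=\sum_{l=1}^n\ \sum_{p+q=m-1}e_{lj}z^p\ot e_{il}z^q.$$
Put $t_{ij}^{(m+1)}:=x(e_{ij}z^m)$ and $h=1$. Then the relations $\im(1-t)$ of Lemma~\ref{lem:sym} are the usual relations of the Yangian of $\mathfrak{gl}_n$, and Eq.~\eqref{eq:cop} is its opposite coproduct.
\end{ex}

\begin{ex}\label{ex:jor}
Let $A$ have the basis $u,v$ with $uu=u$, $uv=v$ and $vu=vv=0$. The solution $u\ot v-v\ot u$ of the AYBE gives $\Delta(u)=-v\ot u$ and $\Delta(v)=-v\ot v$. The only relation of $H(A)$ is
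$$[x(u),x(v)]=x(v)-h\,x(v)^2.$$
The element $g:=1-h\,x(v)$ is group-like and $\Delta_hx(u)=x(u)\ot1+g\ot x(u)$. This is the Jordanian quantum group.
\end{ex}

\section{Quantum moment maps and small quantum groups}\label{sec:small}

In this section, we linearize the quadratic algebra of a finite dimensional double Lie algebra by a moment map. We use it to find central elements in characteristic $p$, and then prove part (c) of Theorem~\ref{thm:main}.

\subsection{The quantum moment map}\label{ss:mom}

The idea of comparing a quantized symplectic group with an enveloping algebra is due to Drinfeld~\cite{Dr}. In the associative case the comparison is given by a closed formula.

Let $(V,r)$, $F$ and $\omega$ be as in Section~\ref{ss:fd}, and put $R:=1+hr$. Let $\cQ_h(V)$ be the quadratic algebra of $hr$ over $k[[h]]$. By Theorem~\ref{thm:pbw}, applied modulo each power of $h$, it is free on the ordered monomials. The same holds for any finite dimensional $F$-module in place of $V$.

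Take the module $(F^+)^*$, with $(a\phi)(c)=\phi(ca)$. Let $S\in F^+\ot\cQ_h((F^+)^*)$ be the canonical element. The defining relations read
\begin{equation}\label{eq:rtt}
S_1S_2=S_2S_1R,
\end{equation}
where a subscript indicates the copy of $F^+$.

Modulo $h^m$, the commutator with any element of $\cQ_h((F^+)^*)$ is a nilpotent operator. So the elements whose classical limits do not vanish at the point $1\in F^+$ form an Ore set. Let $\cA$ be the inverse limit of the localizations. It is complete and has no $h$-torsion, and $\cA/h\cA$ is the local ring of the affine space $F^+$ at $1$. Let $\pi:\cA\to k$ be the evaluation at this point. A square matrix over $\cA$ is invertible as soon as its image under $\pi$ is. In particular $S$ is invertible.

Regard $F^*$ as an $F^+$-bimodule by $(a\phi b)(c)=\phi(bca)$. By Eq.~\eqref{eq:connes}, the map
$$d:F^+\to F^*,\qquad d(1):=0,\quad d(a):=\omega(a,\cdot),$$
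is a derivation. Define the {\bf quantum moment map} by
$$E:=(dS)S^{-1}\in F^*\ot\cA,$$
and write $E(f)\in\cA$ for its value on $f\in F$.

\begin{lem}\label{lem:mom}
For $f,g\in F$, we have
\begin{gather}
[E(f),S]=h\,fS,\label{eq:ES}\\
[E(f),E(g)]=h\big(\omega(f,g)+E(gf-fg)\big).\label{eq:EE}
\end{gather}
An element of $\cA$ that commutes with all $E(f)$ commutes with the coefficients of $S$.
\end{lem}

\begin{proof}
The tensor $\tau:=(d\ot\id)r$ is the canonical element of $F^*\ot F$. It satisfies $(a\ot b)\tau=\tau(b\ot a)$, so $S_2S_1\tau=\tau S_1S_2$. Applying $d\ot\id$ to Eq.~\eqref{eq:rtt} gives
$$E_1S_1S_2=S_2E_1S_1R+h\,\tau S_1S_2.$$
Replace $S_1S_2$ by $S_2S_1R$ and cancel $S_1R$. We obtain $E_1S_2-S_2E_1=h\,\tau S_2$, which is Eq.~\eqref{eq:ES}. It follows that $[E(f),dS]=h\,d(fS)$ and $[E(f),S^{-1}]=-hS^{-1}f$. Hence $[E(f),E]=h(df+fE-Ef)$, which is Eq.~\eqref{eq:EE}.

Let $z$ commute with all $E(f)$. By Eq.~\eqref{eq:rtt}, the coefficient of $1$ in $S$ is central, so $X:=[z,S]$ lies in $F\ot\cA$. From $dS=ES$ we get $dX-EX=0$. This is a square linear system over $\cA$. Since $\pi(E)=0$, its image under $\pi$ is the isomorphism $d:F\to F^*$. Thus $X=0$.
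\end{proof}

\begin{pro}\label{pro:cen}
Let $k$ have characteristic $p>2$. If $\gamma\in V^{\ot p}[[h]]$ is fixed by all $t_i$, where $t=\sigma R$, then its image $z$ in $\cQ_h(V)$ is central.
\end{pro}

\begin{proof}
Eq.~\eqref{eq:rtt} gives $S_1S_2t=\sigma S_1S_2$ as maps $V^{\ot2}\to V^{\ot2}\ot\cA$. So $v\mapsto Sv$ defines a homomorphism $\varphi:\cQ_h(V)\to\Sym(V)\ot\cA$. It is injective, because $(\id\ot\pi)\varphi$ is the reduction modulo $h$ and the target has no $h$-torsion.

The tensor $S_1\cdots S_p\gamma$ is symmetric. The orbit of a nonconstant word of length $p$ has size divisible by $p$. Hence $\varphi(z)=\sum_iv_i^p\ot z_i$ for a basis $\{v_i\}$ of $V$. By Eq.~\eqref{eq:ES}, the commutator with $E(f)$ acts on the image of $\varphi$ as the derivation $hf$ of $\Sym(V)$, which kills $p$-th powers. So each $z_i$ commutes with all $E(f)$. By Lemma~\ref{lem:mom}, $\varphi(z)$ commutes with $\varphi(V)$.
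\end{proof}

\subsection{Small quantum groups}\label{ss:small}

Let $A$ be an ASI bialgebra of dimension $n$ over $k$. We apply Proposition~\ref{pro:cen} to a double Lie algebra that encodes the Heisenberg double of $A$.

Extend the pairing of $A^*$ and $A$ to $\widehat{A^*}$ and $\widehat A$, by zero on the two adjoined elements. Until the end of this section, primes refer to the coproducts $\widehat\Delta$. The formula $af:=\la f'',a\ra f'$ makes $\widehat{A^*}$ a left $\widehat A$-module.

\begin{lem}\label{lem:heis}
The space $\widehat A\oplus\widehat{A^*}$ is a double Lie algebra for the antisymmetric bracket $r$ that equals $\widehat\Phi$ on $\widehat A$, equals $-\widehat\Phi$ on $\widehat{A^*}$, and satisfies
$$r(a\ot f)=\la f'',a''\ra f'\ot a'=a''f\ot a',\qquad a\in\widehat A,\ f\in\widehat{A^*}.$$
\end{lem}

\begin{proof}
Exchanging $A$ and $A^*$ changes $r$ to $-r$. By this and the cyclic symmetry, we only need to check Eq.~\eqref{eq:ay1} on $a\ot b\ot f$. Using Eq.~\eqref{eq:der} and both forms of $\widehat\Phi$, we obtain
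\begin{align*}
r_{12}r_{23}(a\ot b\ot f)&=a''b''f\ot a'\ot b',\\
r_{23}r_{13}(a\ot b\ot f)&=a'''f\ot(ba'\ot a''-a'\ot a''b),\\
r_{13}r_{12}(a\ot b\ot f)&=a''b''f\ot a'\ot b'-a'''f\ot(ba'\ot a''-a'\ot a''b).\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{thm:small}
Let $k$ have characteristic $p>2$. Let $\mathfrak r\subseteq H(A)$ be the kernel of the pairing in Proposition~\ref{pro:pair}, and put $\uu(A):=H(A)/\mathfrak r$.
\begin{enumerate}
\item $\uu(A)$ is a Hopf algebra, free of rank $p^n$ over $k[h]$.
\item Its fiber at $h=0$ is the restricted enveloping algebra of $\g$, for the $p$-th power map of $A$.
\item Over $k(h)$, the Hopf algebras $\uu(A)$ and $\uu(A^*)$ are dual.
\end{enumerate}
\end{thm}

\begin{proof}
We use the basis $\{a_i\}$ and the filtration of Theorem~\ref{thm:quant}.(b). By Theorem~\ref{thm:pbw}.(a), there is a tensor $\gamma_i\in\widehat A^{\ot p}[h]$ with top component $a_i^{\ot p}$ that is fixed by the symmetry of $\widehat\Phi_h$. Its image $z_i\in H(A)$ has the leading term $x(a_i)^p$. We claim that
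\begin{equation}\label{eq:rad}
z_i-\vep(z_i)\in\mathfrak r.
\end{equation}

Let $r$ be the bracket of Lemma~\ref{lem:heis}. Over $k((h))$, the rescaling $a\mapsto ha$ for $a\in A$, $e\mapsto e$, is an isomorphism from $(\widehat A,hr)$ to $(\widehat A,\widehat\Phi_h)$. So by Proposition~\ref{pro:cen}, $z_i$ is central in the quadratic algebra $\mathcal D$ of $(\widehat A\oplus\widehat{A^*},hr)$ over $k((h))$.

The algebra $H(A)$ acts on $O(A)$ by $u\triangleright\phi:=(\id\ot\la u,\cdot\ra)\Delta(\phi)$. Let $X(a)$ be the action of $h\,x(a)$, let $Y(f)$ be the right multiplication by $y(f)$, and let the two adjoined elements act as the identity. The $X(a)$ satisfy the relations of $\mathcal D$ among themselves. So do the $Y(f)$, by the last assertion of Lemma~\ref{lem:sym}. Since $O(A)$ is an $H(A)$-module algebra, we also have
$$X(a)Y(f)=Y(f)X(a)+h\,Y(a''f)X(a').$$
Thus $\mathcal D$ acts on $O(A)\ot_{k[h]} k((h))$. The central element $z_i$ commutes with all right multiplications, so $z_i\triangleright\phi=(z_i\triangleright1)\phi=\vep(z_i)\phi$. Applying the counit gives Eq.~\eqref{eq:rad}.

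By Eq.~\eqref{eq:rad} and induction on the filtration, the monomials $x^\alpha$ with all exponents less than $p$ span $\uu(A)$. Modulo $h$, we have $\la x^\alpha,y^\beta\ra=\alpha!\,\delta_{\alpha\beta}$ whenever $|\alpha|\le|\beta|$, where $y^\beta$ is a monomial in the dual basis. So these monomials are linearly independent in $\uu(A)$, which is therefore free of rank $p^n$. The kernel of a bialgebra pairing is a bi-ideal over $k(h)$. By freeness, $\uu(A)$ is a bialgebra over $k[h]$.

The fiber at $h=0$ maps onto the image of $U(\g)$ in the distributions on $1+A$. This image is the restricted enveloping algebra, of dimension $p^n$. This proves (b). Over $k(h)$, the pairings for $A$ and $A^*$ agree under the substitution $y=hx$, since they agree on generators. This gives the duality in (c).

It remains to find the antipode over $k[h]$. By (b), there is one over $k[[h]]$, and it sends the coefficients of $L$ to those of $L^{-1}$. So it suffices to show that $L$ is invertible in $(A^*)^+\ot\uu(A)$. Let $\ev_m:H(A)\to(A^+)^{\ot m}[h]$ be the iterated coproduct followed by $\ev^{\ot m}$. The common kernel of the $\ev_m$ is $\mathfrak r$, so finitely many of them embed $\uu(A)$ in a finite free $k[h]$-algebra $B$. For $c:=\sum_ia^i\ot a_i$, we have
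$$(\id\ot\ev_m)L=(1+hc_{01})\cdots(1+hc_{0m}),$$
and $c^2=0$ because $\kappa=0$. Hence $L$ is invertible in $(A^*)^+\ot B$. By the Cayley-Hamilton theorem, $L^{-1}$ is a polynomial in $L$ over $k[h]$. This completes the proof.
\end{proof}

For Example~\ref{ex:jor} and $h\neq0$, the added relations are $g^p=1$ and $x(u)^p=x(u)$. We recover Radford's noncommutative and noncocommutative Hopf algebra of dimension $p^2$~\cite{Ra}. For the Yangian, which has infinite rank and is not covered by the theorem, a restricted quotient was constructed in~\cite{BT}.

\section{Coideal subalgebras and quantization of Rota-Baxter ASI bialgebras}\label{sec:coid}

In this section, we prove part (d) of Theorem~\ref{thm:main} and apply it to Rota-Baxter operators. The difficulty is the following. If $a,b\in W$, then each product on the right side of Eq.~\eqref{eq:rel} has a factor in $x(W)$, but this factor may stand on either side. Moving it to the right produces an infinite sequence of corrections, and each of them must again have such a factor.

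\subsection{Polarizations and a vanishing theorem}\label{ss:van}

We begin with an associative version of the inductive construction of polarizations for Lie algebras~\cite[\S1.12]{Di}.

\begin{lem}\label{lem:pol}
Let $k$ be algebraically closed, and let $\omega$ be a possibly degenerate Connes cocycle on a finite dimensional algebra $F$. Then some maximal isotropic subspace of $F$ is a subalgebra.
\end{lem}

\begin{proof}
We use induction on $\dim F$ and may assume $\omega\ne0$. If $C^\perp\subseteq C$, then a maximal isotropic subspace of $C$ is maximal isotropic in $F$. So it suffices to find either a proper subalgebra $C$ with $C^\perp\subseteq C$, or a nonzero ideal in the kernel of $\omega$.

Suppose that the radical is nonzero, and let $I$ be a minimal ideal contained in it. Then $I^2=0$. By Eq.~\eqref{eq:connes}, the restriction of $\omega$ defines a bimodule map $I\to I^*$. As a simple bimodule, $I$ is $\mathrm{Hom}(M,M')$ for simple $F^+$-modules $M$ and $M'$. So the restriction of $\omega$ is zero unless $M\cong M'$, and in that case it is a multiple of the trace form. Being antisymmetric, it vanishes in both cases. By Eq.~\eqref{eq:connes}, $C:=I^\perp$ is a subalgebra, and $I\subseteq C$ gives $C^\perp\subseteq C$. Either $C$ is proper or $I$ lies in the kernel of $\omega$.

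Suppose that $F$ is a product of matrix algebras. The derivation $a\mapsto\omega(a,\cdot)$ is inner, so $\omega(a,b)=\mathrm{tr}([z,a]b)$ for some $z\in F$. Choose a factor in which $z$ is not a scalar, and an eigenspace $M$ of $z$ there. Let $C$ be the proper subalgebra of elements preserving $M$. If $a\in C^\perp$, then testing against the matrices with image in $M$ gives $[z,a]M=0$. Hence $a\in C$.
\end{proof}

Let $(V,r)$ be a double Lie algebra and let $V=W\oplus W'$. Consider the following components of $r$:
$$W\ot W\xrightarrow{\ Z\ }W'\ot W\xrightarrow{\ M\ }W'\ot W\xrightarrow{\ Y\ }W'\ot W'.$$

\begin{thm}\label{thm:van}
Let $V$ be finite dimensional over $k$, and suppose that $r(W\ot W)\subseteq W\ot V+V\ot W$. Then $YM^jZ=0$ for all $j\ge0$.
\end{thm}

\begin{proof}
We may assume that $k$ is algebraically closed, and we use the notations of Section~\ref{ss:mom}. Let $F_0\subseteq F$ be the subalgebra preserving $W$. The hypothesis says that $r$ vanishes in $(F/F_0)^{\ot2}$, that is, $F_0^\perp\subseteq F_0$. By Lemma~\ref{lem:pol}, $F_0$ contains a subalgebra $\p$ that is Lagrangian in $F$.

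Let $\{e_\alpha\}$ consist of $1$ and a basis of $\p$, and let $\{e_\beta\}$ be a basis of a complement of $\p$ in $F$. Write
$$S=\sum_\alpha e_\alpha s^\alpha+\sum_\beta e_\beta s^\beta,\qquad I:=\sum_\beta\cA s^\beta.$$
We claim that $\cA/I$ has no $h$-torsion.

For $f\in\p$, let $\theta(f)$ be the trace of the right multiplication by $f$ on $\p^+$, and put $\mu(f):=E(f)+h\theta(f)$. Since $\theta$ vanishes on commutators, Eq.~\eqref{eq:EE} gives
\begin{equation}\label{eq:mu}
[\mu(f),\mu(g)]=h\,\mu(gf-fg),\qquad f,g\in\p.
\end{equation}
Evaluating $dS=ES$ on $f\in\p$ gives
$$\sum_\beta\omega(e_\beta,f)s^\beta=\sum_\alpha E(e_\alpha f)s^\alpha+\sum_\beta E(e_\beta f)s^\beta.$$
By Eq.~\eqref{eq:ES}, $[E(e_\alpha f),s^\alpha]$ is $h$ times the coefficient of $e_\alpha$ in $e_\alpha fS$. The sum of these coefficients over $\alpha$ is $\sum_\alpha\theta(fe_\alpha)s^\alpha+\sum_\beta c_\beta(f)s^\beta$ for some scalars $c_\beta(f)$. As $\theta(fe_\alpha)=\theta(e_\alpha f)$, we obtain
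$$\sum_\alpha s^\alpha\mu(e_\alpha f)=\sum_\beta\big(\omega(e_\beta,f)-E(e_\beta f)-hc_\beta(f)\big)s^\beta.$$
Let $f$ run through a basis $\{f_i\}$ of $\p$, and write $\mu_i:=\mu(f_i)$. The left side is a square matrix applied to $(\mu_i)$, and $\pi$ sends this matrix to the identity. The right side is a square matrix applied to $(s^\beta)$, and $\pi$ sends it to the invertible matrix $(\omega(e_\beta,f_i))$. Hence $I=\sum_i\cA\mu_i$, and the $\mu_i$ form a regular sequence modulo $h$.

Suppose that $hu=\sum_ib_i\mu_i$. By regularity, $b_i=\sum_jb_{ij}\mu_j+h\tilde b_i$ for an alternating matrix $(b_{ij})$. Then
$$hu=\sum_{i<j}b_{ij}[\mu_j,\mu_i]+h\sum_i\tilde b_i\mu_i,$$
which lies in $hI$ by Eq.~\eqref{eq:mu}. So $u\in I$, proving the claim.

Now let $u\in W\ot W$ and put $z:=u-h(1+hM)^{-1}Zu\in(V\ot W)[[h]]$. The component of $Rz$ in $W'\ot W$ is zero, and its component in $W'\ot W'$ is
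$$o:=-h^2Y(1+hM)^{-1}Zu.$$
Let $\xi,\eta\in V^*$ vanish on $W$. Since $\p$ preserves $W$, we have $\la\xi,Sw\ra\in I$ and $\la\eta,Sw\ra\in I$ for $w\in W$. By Eq.~\eqref{eq:rtt},
$$\la\xi\ot\eta,S_1S_2z\ra=\la\xi\ot\eta,S_2S_1Rz\ra.$$
The left side lies in $I$, and so does the contribution of $W\ot V$ to the right side. Hence $\la\xi\ot\eta,S_2S_1o\ra\in I$. If $o\ne0$, then by the claim we may divide by the largest power of $h$ dividing $o$ and remain in $I$. Applying $\pi$, which kills $I$, shows that every such $\xi\ot\eta$ annihilates the leading coefficient of $o$. This is impossible. Thus $o=0$.
\end{proof}

\subsection{Coideal subalgebras}\label{ss:coid}

Let $A$ be an ASI bialgebra of finite rank over $K$, and let $A=W\oplus W'$ with $W$ and $W'$ free. Call $W$ {\bf coisotropic} if it is a subalgebra and a coideal, the latter meaning $\Delta(W)\subseteq W\ot A+A\ot W$. Write $U:=U_h(A)$.

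For a complete $K[[h]]$-algebra $B$, successive approximation gives a unique factorization of each $X\in1+hA^*\ot B$ as
$$X=X_-X_+,\qquad X_-\in1+hW'^\perp\ot B,\quad X_+\in1+hW^\perp\ot B.$$
The coefficients of $X_\pm$ are universal noncommutative power series in those of $X-1$. We apply this to the operator $L$ of Eq.~\eqref{eq:L}. Let $C_\pm$ be the closed subalgebra of $U$ generated by the coefficients of $h^{-1}(L_\pm-1)$.

\begin{thm}\label{thm:coid}
\begin{enumerate}
\item If $W$ is coisotropic, then $U/Ux(W)$ and $U/x(W)U$ are topologically free. Further, $\Delta_h(C_-)\subseteq U\ot C_-$, $C_-\cap hU=hC_-$ and $C_-/hC_-=U(W)$.
\item If $W'$ is coisotropic, then $\Delta_h(C_+)\subseteq C_+\ot U$, $C_+\cap hU=hC_+$ and $C_+/hC_+=U(W')$.
\item If both are coisotropic, then the multiplication $C_-\ot C_+\to U$ is bijective.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The bracket $r=\widehat\Phi_h$ sends $W\ot W$ into $W\ot\widehat A+\widehat A\ot W$. Define $Z$, $M$ and $Y$ using the complement $W'\oplus Ke$. By Theorem~\ref{thm:van} over the fraction field of $K[h]$, all $YM^jZ$ vanish. By Eq.~\eqref{eq:hat}, $M^2$ is divisible by $h$.

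For $v,w\in W$, put $z:=v\ot w-(1+M)^{-1}Z(v\ot w)$, with coefficients in $K[[h]]$. Then $z\in\widehat A\ot W$ and $(1+r)z\in W\ot\widehat A$. So the relation $(1-t)z$ lies in $\widehat A\ot W$. Modulo $h$, we have $z=v\ot w+e\ot wv$, and hence
\begin{equation}\label{eq:lift}
(1-t)z\equiv v\ot w-w\ot v-e\ot(vw-wv).
\end{equation}

Let $\{w_i\}$ be a basis of $W$, and suppose that $hu=\sum_ib_ix(w_i)$. The sequence
$$U(\g)\ot\textstyle\bigwedge^2W\to U(\g)\ot W\to U(\g)$$
is exact, by the Chevalley-Eilenberg resolution and the freeness of $U(\g)$ over $U(W)$. So, modulo $h$, the tuple $(b_i)$ is a left combination of the relations in Eq.~\eqref{eq:lift}. Subtracting the same combination of their lifts makes all $b_i$ divisible by $h$. Therefore $Ux(W)\cap hU=hUx(W)$. It follows that this finitely generated left ideal is closed and that the quotient is topologically free. The same argument for $-r$ treats $J:=x(W)U$, by Lemma~\ref{lem:sym}.

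Let $q:U\to U/J$ be the quotient map of right $U$-modules, and define
$$C:=\{u\in U\mid(\id\ot q)\Delta_h(u)=u\ot q(1)\}.$$
This is a closed subalgebra. By coassociativity, $\Delta_h(C)\subseteq U\ot C$. Since $U/J$ is topologically free, $C\cap hU=hC$. Ordered monomials identify the coalgebra $U(\g)$ with $U(W)\ot\Sym(W')$, and $q$ reduces to $\vep\ot\id$. Thus $C/hC\subseteq U(W)$.

Write $L_-=1+h\sum_iw^i\ot c_i$, where $\{w^i\}\subseteq W'^\perp$ is dual to $\{w_i\}$. Then $c_i\equiv x(w_i)$ modulo $h$. So it remains to prove $c_i\in C$, for then $C/hC=U(W)$ and $C=C_-$.

Since $W$ is a coideal, $W^\perp$ is a subalgebra of $A^*$. Hence the $W'^\perp$-component of $L_-=LL_+^{-1}$ is that of $h\sum_i(w^i\ot x(w_i))L_+^{-1}$. This shows that $c_i\in J$. For the same reason, right multiplication by $(L_+)_{13}$ does not change the minus factor. Therefore
$$(\id\ot\Delta_h)L_-=(L_{12}L_{13})_-=\big(L_{12}(L_-)_{13}\big)_-.$$
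The coefficients on the right are power series in the elements $x(a)\ot1$ and $1\ot c_i$. The terms containing some $c_i$ lie in $U\ot J$, and the other terms add up to $(L_-)_{12}$. Thus $c_i\in C$.

(b) Exchange left and right in the proof of (a). That is, use the left ideal $Ux(W')$, the equality $L_+=L_-^{-1}L$ and the formula $(\id\ot\Delta_h)L_+=((L_+)_{12}L_{13})_+$.

(c) Modulo $h$, this is the PBW isomorphism $U(W)\ot U(W')\to U(\g)$.
\end{proof}

\subsection{Rota-Baxter ASI bialgebras}\label{ss:rb}

A {\bf Rota-Baxter ASI bialgebra} of weight $\lambda\in K$~\cite{BGM} is an ASI bialgebra with a Rota-Baxter operator $P$ on the algebra and a Rota-Baxter operator $Q$ on the coalgebra, subject to four compatibility conditions. When $Q=-P-\lambda\,\id$, all these requirements reduce to
\begin{gather}
P(a)P(b)=P(a*b),\qquad\text{where } a*b:=P(a)b+aP(b)+\lambda ab,\label{eq:rb1}\\
(P\ot P)\Delta=(P\ot\id+\id\ot P+\lambda)\Delta P.\label{eq:rb2}
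\end{gather}

We encode $P$ by its graph. The algebra $K[\zeta]/(\zeta^2-\lambda\zeta)$ is a commutative Frobenius algebra, with the coproduct
$$1\mapsto1\ot\zeta+\zeta\ot1-\lambda\,1\ot1,\qquad\zeta\mapsto\zeta\ot\zeta.$$
This coproduct is a cocommutative bimodule map. So the tensor product with $A$ is an ASI bialgebra $A_\lambda=A\oplus\zeta A$.

\begin{thm}\label{thm:rb}
Let $(A,\cdot,\Delta,P,-P-\lambda\,\id)$ be a Rota-Baxter ASI bialgebra of weight $\lambda$ and finite rank over $K$.
\begin{enumerate}
\item The Hopf algebra $U_h(A_\lambda)$ has a left coideal subalgebra $C_-$ and a right coideal subalgebra $C_+$ such that the multiplication $C_-\ot C_+\to U_h(A_\lambda)$ is bijective. They are flat deformations of the enveloping algebras of the commutator Lie algebras of $(A,*)$ and $(A,\cdot)$ respectively.
\item If $\lambda=-1$ and $P^2=P$, then $U_h(A)$ itself has such a factorization, with factors deforming $U(\im P)$ and $U(\ker P)$.
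\end{enumerate}
\end{thm}

\begin{proof}
(a) Put $W:=\{P(a)+\zeta a\mid a\in A\}$ and $W':=A$, so that $A_\lambda=W\oplus W'$. The subalgebra $W'$ is a coideal, because the coproduct of $1$ has no term $\zeta\ot\zeta$. We have
$$(P(a)+\zeta a)(P(b)+\zeta b)=P(a)P(b)+\zeta\,(a*b).$$
By Eq.~\eqref{eq:rb1}, $W$ is a subalgebra isomorphic to $(A,*)$. Further, $W$ is the kernel of $\rho(a+\zeta b):=a-P(b)$, and $\rho\ot\rho$ sends the coproduct of $P(a)+\zeta a$ to
$$(P\ot P)\Delta(a)-(P\ot\id+\id\ot P+\lambda)\Delta P(a).$$
This vanishes by Eq.~\eqref{eq:rb2}, so $W$ is a coideal. Now apply Theorem~\ref{thm:coid}.

(b) By Eq.~\eqref{eq:rb1}, $\im P$ and $\ker P$ are subalgebras. By Eq.~\eqref{eq:rb2}, they are coideals. If they are free, Theorem~\ref{thm:coid} applies directly. In general they are projective, hence free at each prime of $K$. The factorization of $L$ does not depend on bases, and the assertions can be checked modulo each power of $h$ after localization.
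\end{proof}

In both cases, the projection defined by the subalgebras $W^\perp$ and $W'^\perp$ is a Rota-Baxter operator on the convolution algebra containing $L$. So $L=L_-L_+$ is an algebraic Birkhoff factorization of the kind used in renormalization~\cite{CK}, now with coefficients in the quantum group. Its two factors generate the two coideal subalgebras.

\end{document}
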